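\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{res}{Result}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\CM}{\mathbb C}
\newcommand{\QM}{\mathbb Q}
\newcommand{\RM}{\mathbb R}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\ag}{{\mathfrak a}}
\newcommand{\bg}{{\mathfrak b}}
\newcommand{\zg}{{\mathfrak z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Higher Rank Lattices and Spectral Metric Spaces}
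\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word length on a group $\Gamma$ defines a spectral triple on $C^*_r(\Gamma)$. It is shown that every neat cocompact lattice in $Sp_{2k}(\RM)$ or $SO(k+1,k)$, $k\geq 3$, has a finite generating set for which the Connes distance of this triple induces the weak$^*$ topology. The same holds for suitable cocompact lattices in every split simple Lie group of rank at least three, for instance in $SL_n(\RM)$, $n\geq 4$. For these word lengths, the reduced crossed product of any compact spectral metric space by any equicontinuous action is again a spectral metric space. This extends to groups with property (T) a theorem proved for $\ZM$ by Bellissard, Marcolli and Reihani. The proof uses neither rapid decay nor Fourier multipliers on $\Gamma$. The generating set is chosen so that differences of distance functions measure windings of geodesics on a hyperbolic surface, and the central limit theorem for these windings forces Lipschitz operators to be local.
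\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a group with a finite symmetric generating set $S$ and word length $\ell$. Connes \cite{Co89} observed that multiplication by $\ell$ gives a spectral triple $(C_r^*(\Gamma),\ell^2(\Gamma),\ell)$, hence a distance between the states of $C^*_r(\Gamma)$. Rieffel \cite{Ri02} asked when this distance defines the weak$^*$ topology. Bellissard, Marcolli and Reihani \cite{BMR} considered a dynamical version of the question. They proved that if $\ZM$ acts equicontinuously on a compact spectral metric space, the crossed product is again such a space, and they left other groups aside.

\begin{prob}\label{prob}
For which $(\Gamma,S)$ is the word length triple a spectral metric space? For which $(\Gamma,S)$ does the crossed product theorem of \cite{BMR} hold for all equicontinuous actions?
\end{prob}

Lattices in simple Lie groups of higher rank are out of reach of the known methods. The first question has been treated through polynomial growth or through Haagerup's inequality for hyperbolic groups. The second has been treated through the Fej\'er kernel and its analogs on amenable groups. Higher rank lattices are not hyperbolic, and they have no analog of the Fej\'er kernel, since they fail the approximation property \cite{LS11,HL13}. It will be shown here that both questions nevertheless have a positive answer for a large class of such lattices, of arbitrarily high rank, provided $S$ is well chosen.

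\subsection{Definitions and Known Results}

Let $(\Aa,\Hh,D)$ be a spectral triple over a unital $C^*$-algebra. Its \emph{Lipschitz ball} is $\{a\in\Aa:\|[D,a]\|\leq1\}$. The \emph{Connes distance} between two states is the supremum of their difference on this ball. The triple is a \emph{compact spectral metric space} if this distance induces the weak$^*$ topology.

\begin{res}[\cite{Ri98}]\label{res-rieffel}
This is the case if and only if the Lipschitz ball has totally bounded image in $\Aa/\CM1$.
\end{res}

An action $(x,a)\mapsto x\cdot a$ of $\Gamma$ on $\Aa$ is \emph{equicontinuous} if $\sup_x\|[D,x\cdot a]\|<\infty$ for all $a$ in a dense invariant $*$-subalgebra. The reduced crossed product acts on $\ell^2(\Gamma,\Hh)$: the element with Fourier coefficients $(b_y)_{y\in\Gamma}$ has the matrix
\begin{equation}\label{eq-matrix}
T(x,x')=x\cdot b_{x^{-1}x'}.
\end{equation}
With $\sigma_1,\sigma_2$ the Pauli matrices, put $\widehat D=D\otimes\sigma_1+\ell\otimes\sigma_2$.

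\begin{res}[\cite{BMR,HSWZ}]\label{res-triple}
If the action is equicontinuous, $(\Aa\rtimes_r\Gamma,\ell^2(\Gamma,\Hh)\otimes\CM^2,\widehat D)$ is a spectral triple.
\end{res}

\begin{res}[\cite{AKK}]
If moreover $\Gamma$ is amenable, and both $(\Aa,\Hh,D)$ and the word length triple are compact spectral metric spaces, then so is this triple.
\end{res}

\subsection{Main Results}

Throughout, $G$ is the identity component of the real points of a split almost simple algebraic group of rank $k\geq3$. Its symmetric space is $(X,d)$, with base point $o$, and $\ag$ is a Cartan subspace at $o$. For a root $\alpha$, let $G_\alpha$ be the subgroup generated by the root groups $U_{\pm\alpha}$. A lattice will be called \emph{neat} if it is torsion free and no $\Ad\gamma$ has a root of unity other than $1$ as an eigenvalue. Every lattice has a neat subgroup of finite index \cite{Bo69}.

\begin{defini}
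A cocompact lattice $\Gamma<G$ satisfies \emph{(P)} if for each simple root $\alpha$ there are a strongly orthogonal root $\beta$ and $g\in G$ such that $g^{-1}\Gamma g$ meets each of $G_\alpha$, $G_\beta$ and $\exp(\ker\alpha\cap\ker\beta)$ in a cocompact lattice.
\end{defini}

This condition depends only on the commensurability class.

\begin{proposi}\label{prop-examples}
Every $G$ as above contains a cocompact lattice satisfying \emph{(P)}. If $G$ is locally isomorphic to $Sp_{2k}(\RM)$ or $SO(k+1,k)$, every cocompact lattice satisfies \emph{(P)}.
\end{proposi}

\begin{theo}\label{th-group}
A neat cocompact lattice $\Gamma<G$ satisfying \emph{(P)} has a finite symmetric generating set $S$ such that $(C^*_r(\Gamma),\ell^2(\Gamma),\ell)$ is a compact spectral metric space.
\end{theo}

\begin{theo}\label{th-cross}
For the same $S$, and for every equicontinuous action of $\Gamma$ on a compact spectral metric space $(\Aa,\Hh,D)$, the triple $(\Aa\rtimes_r\Gamma,\ell^2(\Gamma,\Hh)\otimes\CM^2,\widehat D)$ is a compact spectral metric space.
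\end{theo}

Both theorems come from an inequality in which no invariance is assumed. Let $d_S(x,z)=\ell(x^{-1}z)$, and let $d_z$ be multiplication by $d_S(\cdot,z)$. If $T$ acts on $\ell^2(E_0,\Hh)$ and $E\subset E_0\subset\Gamma$, let $T_E$ be its compression to $\ell^2(E,\Hh)$. Put
$$\Lip(T)=\sup_{z\in\Gamma}\|[d_z,T]\|.$$

\begin{theo}\label{th-local}
Let $\Gamma$ be as in Theorem \ref{th-group}. There are a finite symmetric generating set $S$ and constants $C_S,r_0$ such that, for every finite $E_0\subset\Gamma$, every Hilbert space $\Hh$, every bounded operator $T$ on $\ell^2(E_0,\Hh)$ and every $r\geq r_0$,
\begin{equation}\label{eq-local}
\|T\|\leq 2\max_{\diam_SE\leq r}\|T_E\|+C_S\,r^{-1/3}\Lip(T).
\end{equation}
For each small $\eps>0$, the set $S$ can be chosen so that, for some $L>0$,
\begin{equation}\label{eq-qi}
(1-\eps)\,d(xo,zo)\leq L\,d_S(x,z)\leq(1+2\eps)\,d(xo,zo)+O(1).
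\end{equation}
\end{theo}

The theorems concern particular generating sets. Whether Theorem \ref{th-group} holds for every $S$, or for the Riemannian length, is not decided here. Some choice is needed for Theorem \ref{th-local}, since \eqref{eq-local} is false for the Riemannian distance itself (Remark \ref{rem-riem}).

The idea is as follows. In higher rank, geodesic rays with a common singular endpoint need not merge. They remain parallel, and their cross-section is a hyperbolic plane $Y$. By exponential mixing, all the rays issued from a large ball can be steered into a periodic parallel set, with $Y$ in a prescribed position relative to a surface group. A few slightly longer generators make the word metric computable there. A difference of two distance functions then equals the winding of a geodesic of $Y$ along a cohomology class of the surface. When the position is random, this winding fluctuates like the square root of the length. An operator with small $\Lip(T)$ therefore cannot couple points that are far apart in $Y$. Finitely many such planes suffice to cut a ball into pieces of half its size.

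\subsection{Historical Comments}

The first question of Problem \ref{prob} was answered positively for $\ZM^d$ by Rieffel \cite{Ri02}, for hyperbolic groups by Ozawa and Rieffel \cite{OR05}, and for groups of polynomial growth by Christ and Rieffel \cite{CR17}. For iterated commutators, rapid decay is enough \cite{AC04}. The first counterexample is due to Klisse \cite{Kl26}, and Austad and Kyed found one with rapid decay \cite{AK1}. They also treated some direct products, and showed that the free group with its usual length fails the matrix version of the property \cite{AK2}.

The crossed product theorem was extended from $\ZM$ to virtually abelian groups in \cite{Kl23} and to groups of polynomial growth in \cite{AKK}. Actions of $\ZM^d$ that are not equicontinuous are treated with twisted triples in \cite{La26}. Theorem \ref{th-group} appears to be the first result for a word length on a lattice in a simple group of higher rank. Theorem \ref{th-cross} appears to be the first of its kind for a word length on a nonamenable group.

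The successive cutting of an operator in Section \ref{sec-local} follows an idea of \v Spakula and Tikuisis \cite{ST}, which rests on decomposition complexity \cite{GTY}. They assume small commutators with \emph{all} slowly varying functions. Only distance functions are available here, and bridging this gap is the main task.

\subsection{Organization of the Paper}

Section \ref{sec-sheets} describes the periodic parallel sets. Section \ref{sec-S} constructs $S$ and states a formula for the word metric near these sets. Its proof is postponed to the Appendix. Section \ref{sec-wind} realizes windings as differences of distance functions. Theorem \ref{th-local} is proved in Section \ref{sec-local}, and Theorems \ref{th-group} and \ref{th-cross} in Section \ref{sec-cross}. Section \ref{sec-examples} contains the arithmetic examples.

\section{Periodic Parallel Sets}\label{sec-sheets}

\subsection{The Symmetric Space}

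Standard references are \cite{Eb96,BH99}. Write $G=NAK$ with $A=\exp\ag$, and let $M_0$ be the finite centralizer of $\ag$ in $K$. For a simple root $\alpha$, the orbit $Y_\alpha=G_\alpha o$ is a hyperbolic plane. Let $\ag_\alpha=\ker\alpha$, and let $N_\alpha$ be generated by the positive root groups other than $U_\alpha$. Each point of $X$ is uniquely $up$, with $u\in N_\alpha$ and $p\in\exp(\ag_\alpha)Y_\alpha\simeq Y_\alpha\times\ag_\alpha$. The map $up\mapsto p$ is $1$-Lipschitz. Its first component is denoted by $\pi_\alpha:X\to Y_\alpha$. Three elementary facts will be used, with $R\geq1$.

\smallskip
\noindent(F1) An element of $G$ within $e^{-CR}$ of the identity moves the points of $B(o,3R)$ by at most $1$. So does $e^{-tv}ue^{tv}$ for $t\geq C(v)R$, if $d(o,uo)\leq2R$ and $u$ lies in the group generated by the root groups that are positive on $v\in\ag$.

\smallskip
\noindent(F2) For $u\in N$ and $a\in A$, the Busemann function of the end of $Y_\alpha$ fixed by $U_\alpha$ takes the value $-\alpha(\log a)/|\alpha|$ at $\pi_\alpha(uao)$.

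\smallskip
\noindent(F3) Let $\bg$ be a Busemann function of $X$, centered at $\xi$. If $d(p,p')\leq\bg(p)-\bg(p')+\Delta$, then $p'$ is within $(2\Delta\,d(p,p'))^{1/2}$ of the ray $[p,\xi)$.

\smallskip
The last fact is the CAT(0) inequality for a triangle with a vertex tending to $\xi$.

\subsection{Sheets and Their Stabilizers}

From now on $\Gamma$ is neat and satisfies (P). The following data are chosen once for each simple root $\alpha$, which is usually dropped from the notation.

Let $\beta,g$ be as in (P), and put $Y=Y_\alpha$, $Y'=G_\beta o$, $\zg=\ker\alpha\cap\ker\beta$. The totally geodesic subspace $gG_\alpha G_\beta\exp(\zg)o$ is identified with $Y\times Y'\times\zg$. Choose a unit vector $v\in\ag_\alpha=\RM\times\zg$ on which all simple roots other than $\alpha$ are positive, and whose two components are nonzero. Orient $\RM$ so that the first component is positive.

For an oriented geodesic $c$ of $Y'$, the subspace $P_c=Y\times c\times\zg$ carries the parallel vector field $v$. It is the union of all geodesics of $X$ parallel to an integral line of $v$. The corresponding subset $P_c^v$ of the unit tangent bundle $T^1X$ will be called a \emph{sheet}, and so will its opposite $P_c^{-v}$ and their $G$-translates. A sheet is determined by any one of its vectors.

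The group $\Gamma\cap gM_0G_\alpha G_\beta\exp(\zg)g^{-1}$ contains the product of the three lattices in (P) with finite index. Being torsion free, it embeds in $\Isom(Y)\times\Isom(Y')\times\zg$, and its three projections are discrete and cocompact. The first two are torsion free, because an isometry of finite order would give $\Ad\gamma$ a root of unity as an eigenvalue. Let $\Lambda'$ be the second projection and $\Gamma^\flat$ its kernel. There is an exact sequence
$$1\to Z\to\Gamma^\flat\to\Lambda\to1,$$
where $Z$ is a lattice of $\zg$ and $\Lambda<\Isom(Y)$ is the group of a closed hyperbolic surface, possibly not orientable. Fix:
\begin{itemize}
\item a bounded polygonal fundamental domain $\Ff\ni o$ for $\Lambda$;
\item lifts $\tilde\lambda\in\Gamma^\flat$ of the elements $\lambda\in\Lambda$, with bounded $\zg$-components and $\tilde1=1$;
\item a nonzero homomorphism $\phi:\Lambda\to\ZM$, and a smooth function $\tilde\phi$ on $Y$ with $\tilde\phi(o)=0$ and $\tilde\phi(\lambda y)=\tilde\phi(y)+\phi(\lambda)$.
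\end{itemize}

The group $\Gamma\cap gG_\beta g^{-1}$ contains elements of arbitrarily large translation length that are not proper powers in $\Lambda'$. Indeed, by the prime geodesic theorem, the closed geodesics of a finite cover that wrap several times around their image have only half the exponential growth rate. Choose two such elements $a_0,a_1$, with oriented axes $c_0,c_1$, and put $P_i=P_{c_i}$. The stabilizer of $P_i^v$ in $G$ is conjugate, by an element of $gG_\beta$, to the centralizer $M_0G_\alpha\exp\ag_\alpha$ of $v$. Hence its stabilizer in $\Gamma$ is
$$\Gamma_i=\Gamma^\flat\times\langle a_i\rangle .$$
The volume of $\Gamma_i\backslash P_i$ is proportional to the translation length of $a_i$. The choices are made so that these $2k$ volumes, as $\alpha$ and $i$ vary, are distinct.

An element $x\in\Gamma_i$ acts on $P_i=Y\times(\RM\times\zg)$ by some $\bar x\in\Lambda$ and by a translation $\tau(x)$. The subgroup $Z_i=Z\times\langle a_i\rangle$ is central, and $\tau$ identifies it with a lattice of $\RM\times\zg$.

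\begin{lemma}\label{lem-sheets}
The $4k$ sheets $P_i^{\pm v}$ lie in distinct $\Gamma$-orbits. Distinct sheets in the union of these orbits are at distance at least some $\eta_0>0$ in $T^1X$.
\end{lemma}

\begin{proof}
The volumes distinguish the pairs $(\alpha,i)$. An element of $\Gamma$ exchanging $P_i^v$ and $P_i^{-v}$ would invert the one-parameter group of transvections along $v$. It would thus have the eigenvalue $-1$, which is excluded. Each sheet has a cocompact stabilizer in $\Gamma$, so the family is locally finite. Its members are disjoint and closed, and $\Gamma\backslash T^1X$ is compact. This gives $\eta_0$.
\end{proof}

\subsection{A Connecting Sheet}

Let $c$ be the geodesic of $Y'$ from $c_0(-\infty)$ to $c_1(+\infty)$, and let $P=P_c\simeq Y\times\RM\times\zg$. The coordinates of the nearest point projection $X\to P$ are denoted by $(y,t,s)$. The sheet $P^v$ is uniformly asymptotic to $P_0^v$ as $t\to-\infty$, and to $P_1^v$ as $t\to+\infty$.

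If $x\in\Gamma_0$ and the first component of $\tau(x)$ is nonpositive, then $xo$ is within a fixed distance of $(\bar xo,\tau(x))\in P$. For the other $x\in\Gamma_0$, $t(xo)$ is bounded. The same holds for $\Gamma_1$ with the opposite sign. Put $H_v=\langle v,(t,s)\rangle$, a $1$-Lipschitz function on $X$.

\begin{lemma}\label{lem-gradient}
For each $\eta'>0$ there is $c'>0$ such that every $\zeta\in T^1X$ with $dH_v(\zeta)\geq1-c'$ is within $\eta'$ of $P^v$.
\end{lemma}

\begin{proof}
On $P$ the gradient of $H_v$ is $v$. By continuity and homogeneity of $P$, it is enough to show that $\sup|\nabla H_v|<1$ outside the $r$-neighborhood of $P$, for each $r>0$.

A tangent vector at distance $r'\geq r$ from $P$ is the value $J(r')$ of a Jacobi field along a normal geodesic. Here $J(0)$ is its image under the projection and $J'(0)$ is normal to $P$. The function $|J|$ is convex and nondecreasing, so one may take $r'=r$. By homogeneity the supremum is then attained. If it were $1$, there would be such a field with $J(0)=v$ and $|J|=1$ on $[0,r]$. The plane spanned by $v$ and the normal vector would have zero curvature, so these two vectors would commute. But every vector commuting with $v$ is tangent to $P$.
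\end{proof}

\section{The Generating Set}\label{sec-S}

\subsection{Construction}

A small number $\delta>0$, depending only on $G$, will be fixed in Section \ref{ssec-proof}. The parameters $\eps,q,M,L$ are chosen after it, in this order, with $\eps$ small and the others large. The letters $C,c$ denote positive constants independent of $\eps,q,M,L$. Later a large radius $R$ will appear. The symbol $O(1)$ denotes a quantity whose bound may depend on $S$, but not on $R$ or on the other variables. The notation $O(R)$ is used in the same way.

For each $\alpha$, choose linear forms $\chi_0,\chi_1$ on $\RM\times\zg$ that agree on $\zg$, are within $\eps^2$ of $\langle v,\cdot\rangle$, and satisfy $\chi_i(\tau Z_i)\subset\QM$. Write $\chi_i(x)$ for $\chi_i(\tau(x))$. Since $\chi_i\neq0$ on $Z$, the following can be chosen:
\begin{itemize}
\item a finite symmetric generating set $W\ni1$ of $Z_0\cap\ker\chi_0$;
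\item $e_1\in Z_1\cap\ker\chi_1$ with $e_1\notin Z$;
\item $e_0\in Z$ with $q=\chi_0(e_0)$ so large that $\wt(\lambda)=q-\chi_0(\tilde\lambda)$ lies in $[(1-\eps)q,(1+\eps)q]$ for all $\lambda\in\Lambda$.
\end{itemize}
Take $M\geq q/\eps^2$ large and put $\Bb=\{\lambda\in\Lambda:0<d(o,\lambda o)\leq M\}$. Take a large $L$, the same for all $\alpha$, belonging to every group $\chi_i(Z_i)$. There are $p_i\in Z_i$ with $\chi_i(p_i)=L$ and with $\tau(p_i)-Lv/\chi_i(v)$ bounded independently of $L$. Define
\begin{align*}
S_0&=\{p_0e:e\in W\}\cup\{\tilde\lambda\,p_0\,e_0^{-1}:\lambda\in\Bb\}\subset\Gamma_0,\\
S_1&=\{p_1\}\cup\{\tilde\lambda\,p_1\,e_1^{\phi(\lambda)}:\lambda\in\Bb\}\subset\Gamma_1 .
\end{align*}
The set $S$ consists of these elements and their inverses, for all $\alpha$, together with all $\gamma\neq1$ such that $d(o,\gamma o)\leq(1-\eps)L$.

For large $L$, every generator moves $o$ by at most $(1+C\eps^2)L$. This and the subdivision of geodesics give \eqref{eq-qi}. If $\gamma\in S_i$, then
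\begin{equation}\label{eq-chi}
\chi_i(\gamma)=L\ \text{ if }\bar\gamma=1,\qquad
\chi_i(\gamma)=L-\wt(\bar\gamma)+iq\ \text{ otherwise}\qquad(i=0,1).
\end{equation}
Thus moving in $Y$ has a price near $P_0$ and is almost free near $P_1$. Let $\eta\neq0$ be the ratio of the first components of $\tau(e_1)$ and $\tau(p_1)$. As $L$ is large, $\eta\tilde\phi$ is $(\eps/M)$-Lipschitz. In particular $|\eta\phi|\leq\eps$ on $\Bb$.

\subsection{A Distance Formula}

A \emph{route} from $w\in\Lambda$ is a sequence $w=w_0,\dots,w_m=1$ with increments $w_{l-1}^{-1}w_l\in\Bb$. Its weight is the sum of the weights of its increments. Given an integer $n\geq0$, call $j\in\{0,\dots,m\}$ \emph{admissible} if
$$j\leq n+\eta\,\phi(w_{m-j}).$$
This implies $j\leq n/(1-\eps)$. Define
$$V_n(w)=\min\,(\text{weight}-qj),$$
the minimum being over routes from $w$ and admissible $j$. Let $\rho(w,w')$ be the least weight of a path from $w$ to $w'$, so that $V_0(w)=\rho(w,1)$. For large $M$,
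\begin{equation}\label{eq-rho}
(1-\eps)\frac qM\,d(wo,w'o)\leq\rho(w,w')\leq(1+3\eps)\frac qM\,d(wo,w'o)+O(1).
\end{equation}
Clearly $-qn\leq V_n\leq V_0$ and $V_n(w)\leq\rho(w,w')+V_n(w')$. For $x\in\Gamma$, define $[x]\in\Lambda$ by $y(xo)\in[x]\Ff$.

Let $H$ be the function on $X$ equal to $\chi_0(t,s)$ where $t\leq0$ and to $\chi_1(t,s)$ where $t\geq0$. Then $H-H_v$ is $\eps^2$-Lipschitz. Put $z_n=p_1^n$, and let $o_R$ be the point $(o,-R^2\tau(p_0))$ of $P$.

\begin{proposi}\label{prop-distance}
(i) For all $x\in\Gamma$ and $n\geq0$,
$$L\,d_S(x,z_n)\geq nL-H(xo)+V_n([x])-O(1).$$

\noindent(ii) Fix $C'$ and let $R$ be large. If $nM\leq R$ and $xo$ is within $3L$ of $P\cap B(o_R,C'R)$, then equality holds up to $O(1)$.
\end{proposi}

The proof is given in the Appendix.

\subsection{The Winding Function}

Assume $R/4\leq nM\leq R$, with $R$ large. Put $s_\pm=(1\pm10\eps)nM$. For $\omega\in\partial Y$, let $r_\omega$ be the ray from $o$ to $\omega$, and define $w(\omega)\in\Lambda$ by $r_\omega(s_+)\in w(\omega)\Ff$. Consider the Borel function
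$$\sigma(\omega)=V_n(w(\omega))-V_0(w(\omega))+qn .$$

\begin{lemma}\label{lem-sigma}
(i) If the projection of $wo$ on $r_\omega$ lies beyond $r_\omega(s_+)$, then $V_n(w)-V_0(w)+qn=\sigma(\omega)+O(1)$.

\noindent(ii) There is $s\in[s_-,s_+]$ such that $\sigma(\omega)=-q\eta\,\tilde\phi(r_\omega(s))+O(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq-rho} and the Morse lemma, paths of least weight are at Hausdorff distance $O(1)$ from geodesics of $Y$. If $j$ is admissible, the vertex $w'=w_{m-j}$ satisfies $d(o,w'o)\leq jM\leq s_+$.

(i) The geodesic from $wo$ to any such $w'o$ passes within $O(1)$ of $r_\omega(s_+)$. Hence $V_n(w)=\rho(w,w(\omega))+V_n(w(\omega))+O(1)$. The same holds for $V_0$.

(ii) Take a route from $w=w(\omega)$, its largest admissible $j$, and $w'=w_{m-j}$. Since $d(o,wo)>jM$, one has $j<m$. Maximality gives $j=n+\eta\phi(w')+O(1)$, and so $j\geq(1-\eps)n-O(1)$. If the weight of the route is $V_0(w)+\Delta$, then
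\begin{equation}\label{eq-excess}
\text{weight}-qj-V_0(w)+qn=\Delta-q\eta\,\phi(w')+O(1).
\end{equation}
The triangle with vertices $wo,w'o,o$ is thin, so \eqref{eq-rho} gives
$$\Delta\geq\rho(w,w')+\rho(w',1)-\rho(w,1)\geq\frac qM\,d(w'o,[o,wo])-O(1).$$
Comparing the last $j$ increments with a path of least weight gives
$$\Delta\geq(1-\eps)qj-\rho(w',1)\geq\frac qM\,\bigl(s_--d(o,w'o)\bigr)-O(1).$$
Thus $w'o$ is within $3M\Delta/q+O(1)$ of a point $p$ of $J=r_\omega([s_-,s_+])$. It follows that $|q\eta\phi(w')-q\eta\tilde\phi(p)|\leq3\eps\Delta+O(1)$. Hence \eqref{eq-excess} is at least $\min_J(-q\eta\tilde\phi)-O(1)$ for every route. For a route with $\Delta=0$ it is at most $\max_J(-q\eta\tilde\phi)+O(1)$. The intermediate value theorem concludes the proof.
\end{proof}

\section{Windings as Differences of Distance Functions}\label{sec-wind}

\subsection{Steering a Ball into a Sheet}

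The following form of exponential mixing is used. Here $\|\cdot\|_l$ is an $L^2$ Sobolev norm and $\Gamma\backslash G$ has volume one.

\begin{res}[{\cite[\S2.4]{KM96}}]\label{res-mix}
There are $C,c,l$ such that, for smooth $f_1,f_2$ on $\Gamma\backslash G$ and $t\geq0$,
$$\Bigl|\int f_1(xe^{tv})f_2(x)\,dx-\int f_1\int f_2\Bigr|\leq Ce^{-ct}\|f_1\|_l\|f_2\|_l .$$
\end{res}

Let $\xi$ be the endpoint of the ray $e^{tv}o$.

\begin{lemma}\label{lem-steer}
There is $C_1$ with the following property. Let $R$ be large, $R_1=C_1R$ and $h,g_*\in G$. Let $\bg$ be a Busemann function centered at $g_*\xi$. Then there is $\gamma\in\Gamma$ such that, for every $up\in B(o,R)$ with $u\in N_\alpha$ and $p\in Y\times\ag_\alpha$,
$$d(\gamma hup,g_*p)\leq R_1+C,\qquad\bg(\gamma hup)-\bg(g_*p)\geq R_1-C .$$
\end{lemma}

\begin{proof}
Let $U$ be the ball of radius $e^{-CR}$ in $G$ given by (F1). Bump functions of integral one on $\Gamma hU$ and $\Gamma g_*U$ have Sobolev norms at most exponential in $R$, uniformly in $h,g_*$. For $C_1$ large, Result \ref{res-mix} provides $\gamma\in\Gamma$ and $g_1,g_2\in U$ with $\gamma h=g_*g_2e^{-R_1v}g_1$.

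The curve $r(t)=g_*g_2e^{-R_1v}ue^{tv}p$ is a unit speed geodesic starting within $1$ of $\gamma hup$. By (F1), $r(R_1+t)$ is within $2$ of $g_*e^{tv}p$ for $0\leq t\leq R$. This gives the first inequality. It also shows that the convex function $\bg\circ r$ has mean slope at most $-1+4/R$ on $[R_1,R_1+R]$, hence on $[0,R_1]$. The second inequality follows.
\end{proof}

\subsection{The Main Geometric Step}

Let $I$ be the image of $M_0G_\alpha$ in $\Isom(Y)$. It contains $\Lambda$ and all orientation preserving isometries.

\begin{proposi}\label{prop-wind}
Let $R$ be large, $R/4\leq nM\leq R$, $h\in G$ and $g\in I$. There are $z,z'\in\Gamma$ with the following property. Suppose that $x\in\Gamma$, $xo\in B(ho,R)$ and $\pi_\alpha(h^{-1}xo)=r_\omega(s)$ with $s\geq nM+\delta R$. Then
$$L\,\bigl(d_S(x,z)-d_S(x,z')\bigr)=n(L-q)+\sigma(g\omega)+O(1).$$
\end{proposi}

\begin{proof}
Choose $g_*\in G$ mapping $Y\times\ag_\alpha$ onto $P$, acting on $Y$ by $g$ and on $\ag_\alpha=\RM\times\zg$ by the translation $-R^2\tau(p_0)$. Let $\gamma$ be given by Lemma \ref{lem-steer}, and put $z=\gamma^{-1}z_n$, $z'=\gamma^{-1}z_0$. Write $h^{-1}xo=up$ and $p_*=g_*p$. Then $p_*\in P\cap B(o_R,CR)$ and $y(p_*)=g\,r_\omega(s)$, provided $go\in\Ff$. Only such $g$ will be used, and this condition is understood as part of the statement.

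Let $n'\in\{0,n\}$, and let $\gamma x=x_0,\dots,x_m=z_{n'}$ be a geodesic for $d_S$. Let $l$ be the first index such that $x_lo$ is within $3L$ of $P$, and let $p'$ be the projection of $x_lo$ on $P$. It will be shown that
\begin{equation}\label{eq-entry}
d(p',p_*)\leq CR,\qquad d(y(p'),y(p_*))\leq C\sqrt\eps\,R .
\end{equation}

Go first from $\gamma x$ to a lattice point near $p_*$, and then apply Proposition \ref{prop-distance}(ii). Since $q/M\leq\eps^2$, this gives
$$mL\leq R_1+n'L-H(p_*)+C\eps R .$$
Proposition \ref{prop-distance}(i) gives $(m-l)L\geq n'L-H(p')-C\eps R$. Therefore
\begin{equation}\label{eq-time}
lL\leq R_1+H(p')-H(p_*)+C\eps R .
\end{equation}
The geodesic segments corresponding to the first $l$ steps stay at distance at least $1$ from $P$. By Lemma \ref{lem-gradient}, each of them increases $H$ by at most $(1-c)L$. Hence $H(p')-H(p_*)\leq(1-c)lL+2R_1$, and \eqref{eq-time} yields $lL\leq CR$. This proves the first half of \eqref{eq-entry}, with a constant independent of $\eps$.

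On $P$ the function $\bg+H_v$ is constant. So \eqref{eq-time} and Lemma \ref{lem-steer} imply
$$d(x_0o,p')\leq R_1+\bg(p_*)-\bg(p')+C\eps R\leq\bg(x_0o)-\bg(p')+C\eps R .$$
By (F3), $p'$ is within $C\sqrt\eps R$ of the ray from $x_0o$ to $g_*\xi$. By Lemma \ref{lem-steer} and (F3), so is $p_*$. The map $g\circ\pi_\alpha\circ g_*^{-1}$ is $1$-Lipschitz, is constant on this ray, and equals $y$ on $P$. This proves \eqref{eq-entry}.

Put $f=L(d_S(\cdot,z_n)-d_S(\cdot,z_0))$. The point $y(p_*)$ is within $C$ of $r_{g\omega}(s)$. If $\eps$ is small compared with $\delta$, \eqref{eq-entry} shows that $[x_l]o$ projects on $r_{g\omega}$ beyond $r_{g\omega}(s_+)$. Proposition \ref{prop-distance}(ii) and Lemma \ref{lem-sigma}(i) then give
$$f(x_l)=n(L-q)+\sigma(g\omega)+O(1)$$
for both choices of $n'$. The triangle inequality gives $f(x_0)\geq f(x_l)$ when $n'=n$, and $f(x_0)\leq f(x_l)$ when $n'=0$. The result follows.
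\end{proof}

\section{Locality of Lipschitz Operators}\label{sec-local}

\subsection{A Positive Definite Kernel}

The probabilistic input is the invariance principle for geodesic flows.

\begin{res}[\cite{Ra73,DP84}]\label{res-clt}
Let $f$ be a smooth function of mean zero on the unit tangent bundle of a closed hyperbolic surface, with nonzero integral along some closed geodesic. Let $\Phi(t)$ be its integral up to time $t$ along an orbit of the geodesic flow chosen according to the Liouville measure. Then $R^{-1/2}\Phi(Rt)$ converges in law, for uniform convergence on bounded intervals, to a Brownian motion with variance $\varsigma^2>0$.
\end{res}

This applies to $f=d\tilde\phi$ on $\Lambda\backslash Y$, which is odd and has a nonzero period. By stationarity, negative times may be included.

Identify $\partial Y$ with $\RM/2\pi\ZM$ through the angle at $o$, and let $-\mu^2$ be the curvature of $Y$. Let $dg$ be the normalized Haar measure on $\{g\in I:go\in\Ff\}\simeq\Lambda\backslash I$. This set is invariant under right multiplication by rotations. Hence the formula
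$$\kappa(\omega-\omega')=\int e^{i\theta(\sigma(g\omega)-\sigma(g\omega'))}\,dg,\qquad
\theta=\frac1{q|\eta|\varsigma\sqrt{\delta R}},$$
defines a function on the circle. It is a matrix coefficient of the rotation group acting on $L^2(\Lambda\backslash I)$. Thus $\kappa$ is continuous and positive definite, with $\kappa(0)=1$.

\begin{lemma}\label{lem-kernel}
Let $R$ be large, $R/4\leq nM\leq R$ and $t_0=2\pi e^{-\mu(nM-\delta R)}$.

\noindent(i) On $0<|t|\leq\pi$, $\kappa$ is locally Lipschitz and $|\kappa'(t)|\leq C/|t|$.

\noindent(ii) For $t_0\leq|t|\leq\pi$, $|\kappa(t)|\leq1/2$.
\end{lemma}

\begin{proof}
(i) Put $\tilde\sigma(g,\omega)=\sigma(\lambda^{-1}g\omega)$ when $go\in\lambda\Ff$. This function is defined on $\Lambda\backslash I\times\partial Y$. For $0<t<t'\leq\pi$, some translation $h_r$ along a geodesic through $o$, of length $r\leq C(t'-t)/t$, sends $\pm t/2$ to $\pm t'/2$. One has $\tilde\sigma(g,h_r\omega)=\tilde\sigma(gh_r,\omega)$ unless $go$ and $gh_ro$ lie in different tiles. That event has measure at most $Cr$. Right invariance of $dg$ gives $|\kappa(t')-\kappa(t)|\leq Cr$.

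(ii) The geodesic from $\omega'$ to $\omega=\omega'+t$ is at a distance $D_t$ from $o$ given by $\cosh(\mu D_t)\sin(|t|/2)=1$. So $a=nM-D_t$ lies in $[\delta R,R]$. Parametrize this geodesic from its point nearest to $o$, and let $c_g$ be its image under $g$. The vector $c_g'(0)$ is distributed according to the Liouville measure.

For $s\in[s_-,s_+]$, the points $r_{g\omega}(s)$ and $r_{g\omega'}(s)$ are within $C$ of $c_g(s-D_t)$ and $c_g(D_t-s)$. Put $\Phi(s)=\tilde\phi(c_g(s))-\tilde\phi(c_g(0))$. By Lemma \ref{lem-sigma}(ii),
$$\sigma(g\omega)-\sigma(g\omega')=-q\eta\,\bigl(\Phi(a')-\Phi(-a'')\bigr)+O(1),$$
with $a',a''$ within $10\eps R$ of $a$. If $a'=a''=a$, Result \ref{res-clt} shows that the integral defining $\kappa$ is $e^{-a/(\delta R)}+o(1)$. Bounding the errors by the oscillation of $\Phi$ on two intervals of length $20\eps R$ gives, in general,
$$|\kappa(t)|\leq e^{-1}+C\sqrt{\eps/\delta}+o(1).$$
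The convergence is uniform in $a$, because the functionals of the rescaled path involved are uniformly bounded and uniformly Lipschitz. Now take $\eps$ small.
\end{proof}

\subsection{Cutting Along One Plane}

Subsets of $\Gamma$ are now identified with their images in $X$, and diameters are measured there. Two remarks are needed. First, compressions do not increase $\Lip$. Second, if $f$ is a real function on a finite set,
\begin{equation}\label{eq-phase}
\|e^{i\vartheta f}Te^{-i\vartheta f}-T\|\leq|\vartheta|\,\|[f,T]\|.
\end{equation}
Let $\psi$ be real, smooth, supported in $[0,1]$ and of $L^2$ norm one. Put $\psi_t=\psi(f/a-t)$. The operator $\int\psi_tT\psi_t\,dt$ is the average of $e^{i\vartheta f/a}Te^{-i\vartheta f/a}$ with density $|\hat\psi(\vartheta)|^2$. Its norm is at most that of the largest compression of $T$ to the support of some $\psi_t$. Hence there is a subset $E'$, on which $f$ varies by at most $a$, such that
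\begin{equation}\label{eq-slab}
\|T\|\leq\|T_{E'}\|+Ca^{-1}\|[f,T]\|.
\end{equation}

\begin{proposi}\label{prop-cut}
Let $R$ be large, and let $T$ act on $\ell^2(E,\Hh)$ with $\diam E\leq R/3$. For every simple root $\alpha$ and every $h\in G$, there is $E'\subset E$ such that $\diam\pi_\alpha(h^{-1}E')\leq10\delta R$ and
$$\|T\|\leq\|T_{E'}\|+R^{-1/3}\bigl(\Lip(T)+\|T\|\bigr).$$
\end{proposi}

\begin{proof}
Multiplying $h$ on the right by an element of $NA$ changes $\pi_\alpha\circ h^{-1}$ by an isometry of $Y$. So it may be assumed that $ho\in E$.

(i) \emph{The radial coordinate.} Write $\alpha$ as a linear combination of $\langle v_1,\cdot\rangle$ and $\langle v_2,\cdot\rangle$, where $v_1,v_2$ are unit vectors in the open positive chamber. For a large constant $C_2$, let $\zeta_j$ be a lattice point nearest to $he^{C_2Rv_j}o$. If $xo=huao\in E$ with $u\in N$ and $a\in A$, then (F1) gives
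$$d(xo,\zeta_jo)=|C_2Rv_j-\log a|+O(1).$$
By \eqref{eq-qi},
$$\bigl|L\,d_S(x,\zeta_j)-C_2R+\langle v_j,\log a\rangle\bigr|\leq(C_2^{-1}+4\eps C_2)R+O(1).$$
Choose $C_2$ in terms of $\delta$, and then $\eps$. Apply \eqref{eq-slab} to $d_{\zeta_1}$ and to $d_{\zeta_2}$, with width $\sqrt R$. At the cost of $CR^{-1/2}\Lip(T)$, this replaces $E$ by a subset on which the Busemann function in (F2) varies by at most $\delta R$.

Now move the origin of $Y$ by $2R/3$ toward the end fixed by $U_\alpha$, changing $h$ accordingly. Then $E\subset B(ho,R)$. On the image of $E$, the distance to the new origin is the Busemann function plus a constant, up to $O(1)$. So there is $n$, with $R/4\leq nM\leq R$, such that for all $x\in E$
$$\pi_\alpha(h^{-1}xo)=r_{\omega_x}(s_x),\qquad nM+\delta R\leq s_x\leq nM+2\delta R+O(1).$$

(ii) \emph{Averaging.} For a function $F$ on the circle, let $F\circ T$ be the matrix $F(\omega_x-\omega_{x'})T(x,x')$. Then $\|F\circ T\|\leq\|F\|_A\|T\|$, where $\|F\|_A$ is the $\ell^1$ norm of the Fourier coefficients. By Proposition \ref{prop-wind}, whenever $go\in\Ff$, the commutator of $T$ with $x\mapsto\sigma(g\omega_x)$ has norm $O(1)(\Lip(T)+\|T\|)$. Integrating \eqref{eq-phase} over $g$ gives
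$$\|T-\kappa\circ T\|\leq O(1)R^{-1/2}\bigl(\Lip(T)+\|T\|\bigr),$$
and likewise for $\bar\kappa$. Both multipliers are contractions. So $\kappa_*=|\kappa|^{2\lceil5\log R\rceil}$ satisfies $\|\kappa_*\|_A=1$ and
\begin{equation}\label{eq-average}
\|T-\kappa_*\circ T\|\leq O(1)R^{-1/2}\log R\,\bigl(\Lip(T)+\|T\|\bigr).
\end{equation}

(iii) \emph{The angular coordinate.} Put $t_1=e^{-\mu(nM-2\delta R)}$ and $F(t)=\max(0,1-|t|/t_1)$. A Lipschitz function $f$ supported in an arc of length $a$ satisfies $\|f\|_A\leq Ca\|f'\|_\infty$. Split $\kappa_*(1-F)$, by a dyadic partition of unity, into one piece supported in $|t|\leq2t_0$ and at most $CR$ pieces supported in $|t|\geq t_0$.

The first piece has norm at most $\|\kappa_*\|_A\,Ct_0/t_1\leq Ce^{-\mu\delta R}$. By Lemma \ref{lem-kernel}, $|\kappa_*(t)|+|t\kappa_*'(t)|\leq CR^{-5}$ for $|t|\geq t_0$. Since $|tF'(t)|\leq1$, each of the other pieces has norm at most $CR^{-5}$. Therefore
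$$\|\kappa_*\circ T\|\leq\|F\circ T\|+CR^{-4}\|T\|.$$
Let $\Pi_t$ be the projection onto $E_t=\{x:\omega_x\in[t,t+t_1]\}$. Then $F\circ T=t_1^{-1}\int\Pi_tT\Pi_t\,dt$ and $t_1^{-1}\int\Pi_t\,dt=1$. Hence $\|F\circ T\|\leq\max_t\|T_{E_t}\|$.

Two rays making an angle at most $t_1$ stay within $O(1)$ of each other up to time $nM-2\delta R$. So the image of $E_t$ in $Y$ has diameter at most $8\delta R+O(1)$. Together with (i) and \eqref{eq-average}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{th-local}}\label{ssec-proof}

Let $\diam E\leq R/3$. It will first be shown that $k+\dim N$ applications of Proposition \ref{prop-cut} lead to a subset of diameter at most $C_G\delta R$, where $C_G$ depends only on $G$.

Apply the proposition with $h=1$ for each simple root. By (F2), the Iwasawa coordinate $\log a$ then varies by at most a fixed multiple of $\delta R$. So the remaining set lies within such a distance of an orbit $hNo$.

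For $w$ in the Weyl group, let $U(w)$ be generated by the $U_\alpha$ with $\alpha>0$ and $w\alpha<0$. For the longest element this group is $N$. Suppose that the current set lies within $r$ of $hU(w)o$, with $w\neq1$. Choose a simple root $\alpha$ with $w\alpha<0$, and apply the proposition to $(\alpha,h)$. After multiplying $h$ by an element of $U(w)$, the new set $E'$ contains a point within $r$ of $ho$.

Every point of $E'$ is within $r$ of some $hu'u''o$, with $u'\in U(w)\cap N_\alpha$ and $u''\in U_\alpha$. Since $\pi_\alpha(u'u''o)=u''o$, one gets $d(o,u''o)\leq10\delta R+2r$. Hence $E'$ lies within $10\delta R+3r$ of
$$h\,(U(w)\cap N_\alpha)\,o=h\dot s_\alpha^{-1}\,U(ws_\alpha)\,o,$$
where $\dot s_\alpha\in K$ represents the reflection $s_\alpha$. The element $ws_\alpha$ is shorter than $w$. After $\dim N$ steps the orbit is a point, which proves the claim. Fix $\delta\leq\min\bigl(1/(6C_G),1/100\bigr)$.

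Now let $T$ be as in the theorem, and put $\Nn(r)=\max\{\|T_E\|:\diam E\leq r\}$. For large $r$, the claim gives
$$\Nn(2r)\leq\Nn(r)+Cr^{-1/3}\bigl(\Lip(T)+\|T\|\bigr).$$
Summing over $r,2r,4r,\dots$ gives $\|T\|\leq\Nn(r)+Cr^{-1/3}(\Lip(T)+\|T\|)$. For large $r$, the term containing $\|T\|$ is absorbed in the left side. By \eqref{eq-qi}, a set of diameter at most $r$ in $X$ has $d_S$-diameter at most $r$. This proves \eqref{eq-local}. \hfill$\Box$

\begin{rem}\label{rem-riem}
{\em The inequality \eqref{eq-local} fails if $d_S$ is replaced by the Riemannian distance. The argument adapts the one given in \cite{AK2} for the free group. Let $a\in A$ go to infinity along a regular ray, and let $k'\in K$ be uniformly distributed. Testing on highest weight vectors shows that the Cartan projection of $z^{-1}k'a$ is the sum of those of $z^{-1}$ and $a$, up to an error bounded in $L^2(K)$ uniformly in $z$ and $a$. Take two open subsets of $K$ with disjoint closures in $K/M_0$. Let $f_1^2,f_2^2$ be the laws of the lattice point nearest to $k'ao$, for $k'$ in these sets. The rank one operator $|f_1\rangle\langle f_2|$ has norm one, and its commutators with the functions $d(\cdot,zo)$ are uniformly bounded. But its compressions to sets of any given diameter eventually vanish.}
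\end{rem}

\section{Crossed Products: Proof of Theorems \ref{th-group} and \ref{th-cross}}\label{sec-cross}

Let $S$ be given by Theorem \ref{th-local}. By Results \ref{res-rieffel} and \ref{res-triple}, it is enough to prove that the Lipschitz ball of $\widehat D$ is totally bounded modulo scalars. Let $b$ belong to this ball, with matrix $T$ as in \eqref{eq-matrix}. As a form on finitely supported vectors with values in the domain of $D$,
$$[\widehat D,b]=[D,T]\otimes\sigma_1+[\ell,T]\otimes\sigma_2 .$$
Taking partial traces against $\sigma_1$ and $\sigma_2$ shows that $[D,T]$ and $[\ell,T]$ have norm at most one. Their entries at $(1,y)$ give
$$\|[D,b_y]\|\leq1,\qquad\ell(y)\,\|b_y\|\leq1 .$$
Subtract a scalar from $b$ so that a fixed state of $\Aa$ vanishes on $b_1$. By Result \ref{res-rieffel}, each coefficient $b_y$ then ranges over a totally bounded subset of $\Aa$.

By \eqref{eq-matrix}, $T(zx,zx')=z\cdot T(x,x')$. An automorphism of $\Aa$ preserves the norms of matrices over $\Aa$. So, for every finite $E_0$,
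$$\|[d_z,T_{E_0}]\|=\|[\ell,T_{z^{-1}E_0}]\|\leq1 .$$
Apply Theorem \ref{th-local} to the finite compressions of the difference of two such elements $b,b'$. This gives
$$\|b-b'\|\leq2\sum_{\ell(y)\leq r}\|b_y-b'_y\|+2C_S\,r^{-1/3}\qquad(r\geq r_0).$$
The sum is finite and $r$ is arbitrary, so total boundedness follows. This proves Theorem \ref{th-cross}. Theorem \ref{th-group} is the case $\Aa=\Hh=\CM$, $D=0$. \hfill$\Box$

\section{Arithmetic Lattices: Proof of Proposition \ref{prop-examples}}\label{sec-examples}

The facts on arithmetic groups used here can be found in \cite{Mo15}. By Margulis' theorem, a cocompact lattice of $G$ comes, up to commensurability and isogeny, from an anisotropic group $\mathbf G$ over a totally real field $F\subset\RM$ which is compact at the other real places. It meets the real points of each connected reductive $F$-subgroup in a cocompact lattice.

Roots of equal length are conjugate under the Weyl group. So (P) holds as soon as, for each root length, the following exist: a maximal $F$-torus split over $\RM$, and strongly orthogonal roots $\alpha,\beta$ of this torus, with $\alpha$ of the given length and $G_\alpha,G_\beta$ defined over $F$. The subtorus centralizing $G_\alpha G_\beta$ is then defined over $F$ as well.

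\subsection{Borel's Lattices}

Let $\mathfrak k_\QM\oplus\mathfrak p_\QM$ be the decomposition of the Chevalley form under the Chevalley involution, and let $F=\QM(\sqrt2)$. As in \cite{Bo63}, $(\mathfrak k_\QM\otimes F)\oplus2^{1/4}(\mathfrak p_\QM\otimes F)$ is an $F$-form which is compact at the other place. The Lie algebras of $A$ and of all the $G_\alpha$ are rational and stable under the involution. Hence they are defined over $F$ for this form. In rank at least three, each root length occurs at an end node of the Dynkin diagram. Some other node is not adjacent to it, and this provides $\beta$.

\subsection{Symplectic Groups}

Here $\mathbf G$ is the unitary group of a hermitian form in $k$ variables over a quaternion algebra split at the given place. The form can be diagonalized, with coefficients in $F$. Choose a quadratic subfield $F'$ of the algebra, split at the given place. The norm one groups of $F'$ in the $k$ coordinates form a maximal torus split over $\RM$. The norm one quaternions in the coordinates give the groups of the long roots $2\epsilon_i$. The special unitary group over $F'$ in the first two coordinates is the group of $\epsilon_1-\epsilon_2$. The pair $\epsilon_1-\epsilon_2$, $2\epsilon_3$ serves for both lengths.

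\subsection{Orthogonal Groups}

Here $\mathbf G$ is the group of a quadratic form of signature $(k+1,k)$, definite at the other places. Choose a subform $\langle a,b,c\rangle$ of signature $(2,1)$. Its complement has dimension at least four and represents $abc$ at every real place. By the Hasse--Minkowski theorem it represents $abc$ over $F$. So the form is the orthogonal sum of $\langle a,b,c,abc\rangle$, of a form of signature $(2,1)$, and of $k-3$ forms of signature $(1,1)$.

The first summand has signature $(2,2)$ and square discriminant. Its group is therefore an almost direct product of two $F$-forms of $SL_2$, which correspond to long roots. The second summand gives a short root, strongly orthogonal to these. Each of the three groups contains an $F$-torus split over $\RM$. These tori and the groups of the binary forms generate the required maximal torus. \hfill$\Box$

\section{Appendix: Proof of Proposition \ref{prop-distance}}

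\subsection{Fast Steps}

A step $x\to x\gamma$, with $\gamma\in S$, is \emph{fast} if it increases $H$ by more than $(1-\eps/2)L$. Otherwise it is \emph{slow}. No step increases $H$ by more than $(1+C\eps^2)L$.

\begin{lemma}\label{lem-fast}
A fast step increases $t$ by at least $cL$. If $t(xo)<-3L$, then $x\in\Gamma_0$ and $\gamma\in S_0$. If $t(xo)>3L$, then $x\in\Gamma_1$ and $\gamma\in S_1$.
\end{lemma}

\begin{proof}
The increment of $(t,s)$ has norm at most $(1+C\eps^2)L$, and its inner product with $v$ is at least $(1-\eps)L$. It is thus within $C\sqrt\eps L$ of $Lv$. This proves the first claim.

Since $H$ is $(1+\eps^2)$-Lipschitz, $\gamma$ moves $o$ by more than $(1-\eps)L$. So $\gamma$ or $\gamma^{-1}$ belongs to a set $S_i$ attached to some simple root. Up to an error $C\eps^2L$, the points $xo$ and $x\gamma o$ are then the ends of a geodesic segment of length $L$ tangent to the corresponding sheet $xP_i^{\pm v}$. Along this segment $H_v$ increases by at least $(1-\eps)L$. By Lemma \ref{lem-gradient}, for $\eps$ small, one of its tangent vectors is within $\eta_0/3$ of $P^v$.

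If $t(xo)<-3L$, this happens in the region $t\leq-L/2$. For large $L$, the sheet $P^v$ is there within $\eta_0/3$ of the sheet $P_0^v$ attached to $\alpha$. By Lemma \ref{lem-sheets}, $xP_i^{\pm v}$ is that sheet. The same lemma shows that the root is $\alpha$, that $i=0$ and that the sign is positive. Thus $x\in\Gamma_0$ and $\gamma\in S_0$. The other case is identical.
\end{proof}

\subsection{The Lower Bound}

Let $x=x_0,\dots,x_m=z_n$ be a path with $b$ slow steps. Let $l_0$ be the first index with $t(x_lo)\geq-3L$. Let $l_1$ be the last index $l\geq l_0$ with $t(x_lo)\leq3L$, and put $l_1=l_0$ if there is none. Between $l_0$ and $l_1$, $t$ increases by at most $6L$. A slow step decreases $t$ by at most $2L$, so $l_1-l_0\leq C(b+1)$.

Call a step \emph{exceptional} if it is slow or starts at an index in $[l_0,l_1]$. There are at most $C(b+1)$ of these. By Lemma \ref{lem-fast}, the other steps form at most $C(b+1)$ runs. First come runs of $S_0$-steps in $\Gamma_0$, and then runs of $S_1$-steps in $\Gamma_1$. At every point $x'$ of a run, the coordinates $(y,t,s)$ of $x'o$ are within $C$ of $(\bar x'o,\tau(x'))$.

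Among the steps $\gamma$ of the runs, consider those with $\bar\gamma\neq1$. Let $\Sigma$ be their total weight, and let $j_0$ be the number of them in $S_1$. Add the increments of $H$, using \eqref{eq-chi} on each run. This gives
\begin{equation}\label{eq-sum}
nL-H(xo)\leq mL-(\Sigma-qj_0)-\tfrac12\eps Lb+C(b+1)\eps^2L .
\end{equation}

Project the runs to $\Lambda$, and complete them to a route from $[x]$. An exceptional step moves $y$ by at most $2L$. So this can be done by inserting at most $C(b+1)L/M$ increments, whose total weight is at most $C(b+1)\eps^2L$. Let $w'$ be the vertex at which the first $S_1$-run begins, or the last vertex if there is no such run. Let $j\geq j_0$ be the number of increments after $w'$, and let $n_1$ be the number of steps in the $S_1$-runs.

A step $\gamma\in S_1$ increases the first component of $\tau$ by $1+\eta\phi(\bar\gamma)$ times that of $\tau(p_1)$. The latter is comparable with $L$. The $S_1$-runs lie in $t>0$, and the path ends at $p_1^n$. Hence
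$$n_1+\eta\sum\phi(\bar\gamma)\leq n+C(b+1),$$
where the sum is over these runs. The values of $\phi$ on all the increments after $w'$ add up to $-\phi(w')$. Since $|\eta\phi|\leq\eps$ on $\Bb$, it follows that
$$j\leq n+\eta\,\phi(w')+C(b+1)L/M .$$
Lowering $j$ by one, and moving $w'$ accordingly, decreases $j-\eta\phi(w')$ by at least $1-\eps$. Moreover $j=0$ is admissible. So $j$ becomes admissible after being lowered by at most $C(b+1)L/M$. As $q/M\leq\eps^2$,
$$V_n([x])\leq\Sigma-qj_0+C(b+1)\eps^2L .$$
Combine this with \eqref{eq-sum}. For small $\eps$, the terms containing $b$ have a favorable total sign. This proves (i).

\subsection{The Upper Bound}

Moving $x$ by $O(1)$ changes both sides by $O(1)$. So it may be assumed that $x\in\Gamma_0$, with $d(o,\bar xo)=O(R)$ and $\tau(x)=-R^2\tau(p_0)+O(R)$. Take a route and an admissible $j$ realizing $V_n(\bar x)$, and let $w'$ be the vertex $j$ steps before the end. The route has $O(R)$ increments.

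Realize its last $j$ increments by elements of $S_1$, and add copies of $p_1$ until there are $\lceil n+\eta\phi(w')\rceil$ factors. Their product $\gamma_1$ has $\bar\gamma_1=w'^{-1}$, and the first component of $\tau(z_n\gamma_1^{-1})$ is $O(1)$. Thus $z_n\gamma_1^{-1}$ is within $O(1)$ of an element $x''\in\Gamma^\flat$ with $\bar x''=w'$ and $\tau(x'')=O(R)$.

Starting from $x$, realize the other increments by elements of $S_0$. This leads to some $x'\in\Gamma_0$ with $\bar x'=w'$. The element $x'^{-1}x''$ belongs to $Z_0$ and translates by $R^2\tau(p_0)+O(R)$. Up to a bounded factor, it is therefore $p_0^\nu e$, where $\nu=R^2+O(R)$ and $e\in Z_0\cap\ker\chi_0$ has size $O(R)$. For large $R$, $e$ is a product of $\nu$ elements of $W$. So $p_0^\nu e$ is a product of $\nu$ elements of $S_0$.

This gives a path from $x$ to $z_n$ made of $S_0$-steps, then $O(1)$ other steps, then $S_1$-steps. Let $m$ be its length. The forms $\chi_0,\chi_1$ agree on $\Gamma^\flat$, so summing \eqref{eq-chi} along the path gives
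$$nL-\chi_0(x)=mL-V_n(\bar x)+O(1).$$
Since $\chi_0(x)=H(xo)+O(1)$, this proves (ii). \hfill$\Box$

\end{document}
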